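\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}_{\mathcal S}}
\newcommand{\He}{\mathcal{H}_{\mathcal E}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\invar}{^{\mathrm{inv}}}
\newcommand{\init}{^{\mathrm{i}}}
\newcommand{\tot}{^{\mathrm{tot}}}

\begin{document}

\title{A Short Proof of the Adiabatic Theorem\\ for Repeated Interaction Systems}
\author{Claude}
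\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the discrete time non-unitary adiabatic theorem of Hanson, Joye, Pautrat and Raqu\'epas, which describes products of slowly varying contractions on a Banach space. We transport left eigenvectors by successive spectral projections, and show by one summation by parts that they are almost conserved up to a phase. Because the evolution is a contraction, the same estimate shows that the transport does not degenerate. The proof requires no expansion of the product, no Kato intertwiner and no interaction picture, and it holds for every value of the adiabatic parameter. We also deduce the criterion for saturation of Landauer's bound in repeated interaction systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

Landauer's Principle states that lowering the entropy of a system has an energy cost, paid to its thermal environment. The excess over the minimal cost is measured by a relative entropy, the entropy production \cite{RW}. Hanson, Joye, Pautrat and Raqu\'epas \cite{HJPR} determined when this excess vanishes for a slowly driven repeated interaction system (RIS), in which a small system meets $T$ thermal probes one after the other. The $k$-th probe acts on the state of the system through a contraction $\L_k=\L(k/T)$, so that the problem is to understand $\L_k\cdots\L_1$ for large $T$. Their main theorem \cite[Theorem 4.4]{HJPR} says that this product follows the eigenspaces associated with eigenvalues of modulus one, up to an error of order $1/T$ and an exponentially decaying transient.

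The proof in \cite{HJPR} has two stages. In the first, each factor is split into a peripheral and a strictly contracting part, and the resulting $2^k$ terms are sorted into families and counted. In the second, which adapts Tanaka's argument \cite{Tan}, intertwiners are built from inverse square roots of operators. The peripheral product is then written in the corresponding interaction picture, where its diagonal and off-diagonal blocks are controlled by two nested summations by parts.

In Section~\ref{sec:adiabatic} we prove the same theorem by working throughout with the exact product, whose norm is known in advance to be at most one. Its strictly contracting component obeys a one-step recursion. Each peripheral component is tested against a left eigenvector, transported by applying the successive spectral projectors. A telescoping identity shows that this functional is almost conserved up to a phase. It follows that its norm stays close to one, so that it can be normalized at the very end. This last observation replaces the construction of intertwiners.

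Integration by parts against a reduced resolvent goes back to Kato \cite{Kato}. Discrete time theorems for unitary maps are proven in \cite{DKS,Tan,CASSBB}, and are derived from continuous time ones in \cite{Jar}. The theorem of \cite{HJPR} is extended in \cite[Appendix B]{HJPR2} to continuous families under spectral radius hypotheses; we do not treat that extension. Recursions like that of Section~\ref{ssec:Q} are standard for Markov chains, see e.g.\ \cite{CMAK}, and so is the description of parallel transport by products of projectors, see e.g.\ \cite{Alb}. The closest precursor of our argument is the proposition on adiabatic invariants of Avron, Fraas, Graf and Grech \cite[Section 2.3]{AFGG}, from which we take the idea of testing the evolution against transported left eigenvectors. They work in continuous time and differentiate the full reduced resolvent. This is not possible here, as the strictly contracting part of $\L(s)$ need not even be continuous, and we invert on the peripheral part only.

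In Section~\ref{sec:RIS} we return to Landauer's Principle and recover from the theorem the dichotomy of \cite{HJPR} between bounded and divergent entropy production.

\section{The adiabatic theorem for contractions}\label{sec:adiabatic}

\subsection{Hypotheses and statement}\label{ssec:setup}

Let $\X$ be a complex Banach space, of any dimension, and consider a map $[0,1]\ni s\mapsto\L(s)\in\B(\X)$. An eigenvalue is called \emph{simple} if it is isolated in the spectrum and its spectral projector has rank one. Derivatives are taken in norm, and are one-sided at $0$ and $1$. The hypotheses are those of \cite{HJPR}.
\begin{itemize}
\item[\textbf{H1.}] $\|\L(s)\|\le1$ for all $s$.
\item[\textbf{H2.}] The spectrum of $\L(s)$ on the unit circle consists of simple eigenvalues $e^j(s)$, called \emph{peripheral}. For some $\epsilon>0$ independent of $s$, they satisfy $|e^i(s)-e^j(s)|>2\epsilon$ whenever $i\ne j$.
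\item[\textbf{H3.}] With $P^j(s)$ the spectral projector of $e^j(s)$ and $P(s)=\sum_jP^j(s)$, the operator $\L^P(s)=\L(s)P(s)$ is a $C^2$ function of $s$.
\item[\textbf{H4.}] With $Q(s)=\id-P(s)$ and $\L^Q(s)=\L(s)Q(s)$, one has $\ell:=\sup_s\|\L^Q(s)\|<1$.
\end{itemize}

We use two standard facts, which also appear in \cite{HJPR}. They are proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
Under \textup{H1--H4},
\begin{enumerate}
\item $\|P^j(s)\|=1$ for all $j$ and $s$;
\item the number $N$ of peripheral eigenvalues does not depend on $s$, and they can be labelled so that $e^j$ and $P^j$ are $C^2$ on $[0,1]$.
\end{enumerate}
\end{lemma}

Let $c$ be a common bound for the first and second derivatives of all the $e^j$ and $P^j$. The constants $c$ and $N$ are denoted $c^P$ and $N_{\max}$ in \cite{HJPR}. Given an integer $T\ge1$, a subscript $k\in\{0,\dots,T\}$ on a function of $s$ means evaluation at $s=k/T$. We leave the dependence on $T$ implicit, and set
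\[
\Pi_0=\id,\qquad \Pi_k=\L_k\cdots\L_1,\qquad\text{so that}\quad\|\Pi_k\|\le1 .
\]
In this section $O(Z)$ denotes a term of norm at most $CZ$ for all $T\geq 1$, where $C$ depends only on $c$, $N$ and $\epsilon$.

\begin{theorem}\label{thm}
Under \textup{H1--H4}, there is a constant $C$, depending only on $c$, $N$ and $\epsilon$, with the following property. For all $T\ge1$ and $0\le k\le T$ there are operators $A_k$ and $A_k^\dagger$, of norm at most $N$, such that
\begin{equation}\label{eq:relations}
\begin{gathered}
A_k^\dagger A_k=P_0,\qquad A_kA_k^\dagger=P_k,\\
A_kP_0^j=P_k^jA_k,\qquad A_k^\dagger P_k^j=P_0^jA_k^\dagger,\qquad A_kQ_0=Q_0A_k^\dagger=0,
\end{gathered}
\end{equation}
and, for $1\le k\le T$,
\begin{equation}\label{eq:main}
\|\L_k\cdots\L_1-A_k\|\le\frac{C}{T(1-\ell)}+\ell^k .
\end{equation}
\end{theorem}

\begin{remarks}\hfill
\begin{itemize}
\item Theorem 4.4 of \cite{HJPR} is stated for $T\ge T_0$, with $2\ell^k$ in place of $\ell^k$, and with the larger bound $N(1-c^2/T_0^2)^{-T_0/2}$ on $A_k$ and $A_k^\dagger$. It follows by taking any $T_0>c$. As in \cite{HJPR}, the constant $C$ is independent of $\ell$.
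\item The statement in \cite{HJPR} does not list the gap $\epsilon$ among the quantities on which the constant depends. The proof there uses it (in Lemma A.2), and it cannot be omitted. Indeed, on the Euclidean space $\C^2$, let $p(s)$ be the orthogonal projector onto $(\cos\frac{\pi s}2,\sin\frac{\pi s}2)$, and let $\L(s)=p(s)+\mathrm e^{\mathrm i\alpha}(\id-p(s))$ with $0<\alpha<1$. Then $N=2$, $\ell=0$, and $c$ does not depend on $\alpha$. The relation $A_Tp(0)=p(1)A_T$ forces $p(0)A_Tp(0)=0$, while $\|\Pi_T-\id\|\le T\alpha$. Hence $\|\Pi_T-A_T\|\ge1-T\alpha$, which equals $1/2$ for $\alpha=1/(2T)$.
\end{itemize}
\end{remarks}

The theorem rests on two estimates. Proposition~\ref{prop:Q} controls $Q_k\Pi_k$, and Proposition~\ref{prop:P} controls $P_k^j\Pi_k$. The operators $A_k$ are then read off in Section~\ref{ssec:A}.

\subsection{Bounding the strictly contracting component}\label{ssec:Q}

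\begin{proposition}\label{prop:Q}
Under \textup{H1--H4}, for $1\le k\le T$,
\begin{equation}\label{eq:Q}
\|Q_k\Pi_k-\L_k^Q\cdots\L_1^Q\|\le\frac{Nc}{T(1-\ell)},
\qquad\text{and}\qquad
\sum_{n=1}^T\|Q_n\Pi_{n-1}\|\le\frac{1+N+2Nc}{1-\ell}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|Q_n-Q_{n-1}\|\le Nc/T$ and
\[
Q_n\Pi_n=\L_n^QQ_n\Pi_{n-1}=\L_n^Q\big(Q_{n-1}\Pi_{n-1}+(Q_n-Q_{n-1})\Pi_{n-1}\big).
\]
Thus $a_n=\|Q_n\Pi_n-\L_n^Q\cdots\L_1^Q\|$ satisfies $a_1=0$ and $a_n\le\ell(a_{n-1}+Nc/T)$, which gives the first bound. The second follows by summing $\|Q_1\|\le1+N$ and $\|Q_n\Pi_{n-1}\|\le\ell^{n-1}+a_{n-1}+Nc/T$ for $n\ge2$.
\end{proof}

\subsection{Transporting the left eigenvectors}\label{ssec:P}

For $f\in\X^*$ and $B\in\B(\X)$, we write $fB$ for $f\circ B$. For each $j$, choose $f_0^j\in\X^*$ of norm one with $f_0^jP_0^j=f_0^j$, and define
\[
f_n^j=f_0^jP_1^jP_2^j\cdots P_n^j,\qquad\theta_n^j=e_1^je_2^j\cdots e_n^j,\qquad\theta_0^j=1 .
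\]
By Lemma~\ref{lem:basic}, $\|f_n^j\|\le1$.

\begin{proposition}\label{prop:P}
Under \textup{H1--H4}, for all $j$ and $0\le k\le T$,
\begin{equation}\label{eq:P}
f_k^j\,\Pi_k=\theta_k^jf_0^j+O\Big(\frac1{T(1-\ell)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$ and $k\geq1$. Write $f_n=f_n^j$ and $p_n=P_n^j$, and introduce the contractions $M_n=\overline{\theta_n^j}\,\Pi_n$. Since $f_n\L_n=e_n^jf_n$, we have $f_nM_n=f_nM_{n-1}$, and therefore
\[
f_kM_k-f_0=\sum_{n=1}^kd_nM_{n-1},\qquad\text{where}\quad d_n:=f_n-f_{n-1}=f_{n-1}(p_n-p_{n-1}).
\]
Note that $d_np_n=f_n-f_n=0$. Between $d_n$ and $M_{n-1}$ we insert the identity
\[
\id=p_n+Q_n+R_n\big(\id-\overline{e_n^j}\,\L_n\big),
\qquad\text{where}\quad R(s):=\sum_{i\ne j}\frac{P^i(s)}{1-\overline{e^j(s)}\,e^i(s)} .
\]
With $b_n:=d_nR_n$, this gives the exact formula
\begin{equation}\label{eq:key}
f_kM_k-f_0=\sum_{n=1}^kd_nQ_nM_{n-1}+\sum_{n=1}^kb_n(M_{n-1}-M_n).
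\end{equation}
As $\|d_n\|\le c/T$, the first sum is $O\big(1/(T(1-\ell))\big)$ by \eqref{eq:Q}. The second sum equals
\begin{equation}\label{eq:abel}
b_1-b_kM_k+\sum_{n=1}^{k-1}(b_{n+1}-b_n)M_n .
\end{equation}
The denominators in $R$ have modulus larger than $2\epsilon$, so $R_n=O(1)$ and $R_{n+1}-R_n=O(T^{-1})$. Moreover
\[
d_{n+1}-d_n=f_n(p_{n+1}-2p_n+p_{n-1})+d_n(p_n-p_{n-1})
\]
has norm at most $(c+c^2)/T^2$. Hence $b_n=O(T^{-1})$ and $b_{n+1}-b_n=O(T^{-2})$, so that \eqref{eq:abel} is $O(T^{-1})$. Multiplying \eqref{eq:key} by $\theta_k^j$ yields \eqref{eq:P}.
\end{proof}

\subsection{Constructing the adiabatic approximation}\label{ssec:A}

\begin{proof}[Proof of Theorem~\ref{thm}]
Denote by $v\otimes\varphi$ the operator $x\mapsto\varphi(x)v$. Since $P_k^j$ has rank one and norm one, we can write
\[
P_k^j=v_k^j\otimes\varphi_k^j,\qquad\|v_k^j\|=\|\varphi_k^j\|=1 .
\]
The functional $f_k^j=f_k^jP_k^j$ is a multiple of $\varphi_k^j$. Multiplying $v_k^j$ and $\varphi_k^j$ by opposite phases, we may assume that $f_k^j=\|f_k^j\|\,\varphi_k^j$; in particular $\varphi_0^j=f_0^j$. Set
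\[
A_k=\sum_j\theta_k^j\,v_k^j\otimes\varphi_0^j,\qquad
A_k^\dagger=\sum_j\overline{\theta_k^j}\,v_0^j\otimes\varphi_k^j .
\]
Both operators have norm at most $N$. The relations \eqref{eq:relations} hold because $|\theta_k^j|=1$ and $\varphi_n^i(v_n^j)=\delta_{ij}$ for all $n$, the latter being a restatement of $P_n^iP_n^j=\delta_{ij}P_n^j$.

Let $\gamma=O\big(1/(T(1-\ell))\big)$ bound the norm of the error in \eqref{eq:P}. As $\Pi_k$ is a contraction,
\[
1\ge\|f_k^j\|\ge\|f_k^j\Pi_k\|\ge1-\gamma .
\]
Thus $\|\varphi_k^j-f_k^j\|=1-\|f_k^j\|\le\gamma$, and \eqref{eq:P} gives
\[
\|P_k\Pi_k-A_k\|\le\sum_j\|\varphi_k^j\Pi_k-\theta_k^j\varphi_0^j\|\le2N\gamma .
\]
Adding the first bound in \eqref{eq:Q}, we obtain for $1\le k\le T$
\begin{equation}\label{eq:sharp}
\Pi_k=A_k+\L_k^Q\cdots\L_1^Q+O\Big(\frac1{T(1-\ell)}\Big).
\end{equation}
Since $\|\L_k^Q\cdots\L_1^Q\|\le\ell^k$, this proves \eqref{eq:main}.
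\end{proof}

\begin{remark}
Formula \eqref{eq:sharp} also contains the finer bounds displayed after Theorem 4.4 in \cite{HJPR}. Since $\L_1^QP_0=\L_1^Q(P_0-P_1)=O(T^{-1})$, it gives
\[
\Pi_kP_0=A_k+O\Big(\frac1{T(1-\ell)}\Big),\qquad
\|\Pi_kQ_0\|\le\ell^k+O\Big(\frac1{T(1-\ell)}\Big).
\]
One may replace $A_k$ here by $\L_k^P\cdots\L_1^PP_0$. Indeed, as noted in \cite{HJPR}, there are integers $n\to\infty$ along which all $e^j(s)^n$ tend to $1$. Along these, $\L(s)^n\to P(s)$, so $\|P(s)\|\le1$. The theorem therefore applies to $\L^P$, with $\ell=0$ and the same $A_k$, and yields $\L_k^P\cdots\L_1^P=A_k+O(T^{-1})$.
\end{remark}

\section{Application to repeated interaction systems}\label{sec:RIS}

Let $\Hs$ and $\He$ be the finite dimensional Hilbert spaces of the system and of a probe. Let $U(s)$ be a unitary on $\Hs\otimes\He$ and $\xi(s)$ a faithful state on $\He$, both $C^2$ in $s$. The reduced dynamics, and the entropy produced in one interaction starting from a state $\eta$, are
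\[
\L(s)\eta=\tr_{\mathcal E}\,\omega(s,\eta),\qquad
\sigma(s,\eta)=S\big(\omega(s,\eta)\,\big|\,\L(s)\eta\otimes\xi(s)\big),
\]
where $\omega(s,\eta)=U(s)(\eta\otimes\xi(s))U(s)^*$ and $S(\eta|\nu)=\tr\,\eta(\log\eta-\log\nu)$. As in \cite{HJPR}, we allow the system to meet $m\ge1$ copies of each probe. For an initial state $\rho_0=\rho\init$, set
\[
\rho_k=\L_k^m\cdots\L_1^m\rho\init,\qquad
\sigma_T\tot=\sum_{k=1}^T\sum_{r=0}^{m-1}\sigma\big(k/T,\L_k^r\rho_{k-1}\big).
\]

We assume that $s\mapsto\L(s)^m$ satisfies H1--H4 for the trace norm, and that $\L(s)$ has a faithful invariant state $\rho\invar(s)$. This is the case in both settings of \cite[Corollary 6.4]{HJPR}. In this section, spectral projectors are those of $\L(s)^m$, and implicit constants may depend on the model but not on $T$ or $k$. The projector for the eigenvalue $1$ is $P^1(s)\eta=\tr(\eta)\rho\invar(s)$, so $\rho\invar$ is $C^2$. Finally, let
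\[
X(s)=\omega\big(s,\rho\invar(s)\big)-\rho\invar(s)\otimes\xi(s).
\]

\begin{corollary}\label{cor}
Assume in addition, as in \textup{\cite[Proposition 6.2]{HJPR}}, that $(P_0^1+Q_0)\rho\init=\rho\init$. Then
\[
\liminf_{T\to\infty}\frac{\sigma_T\tot}{T}\ge\frac m2\int_0^1\|X(s)\|_1^2\,\mathrm ds ,
\]
so that $\sigma_T\tot\to\infty$ unless $X\equiv0$. If $X\equiv0$, then $\sigma_T\tot\to S\big(\rho\init|\rho\invar(0)\big)$.
\end{corollary}

\begin{proof}
Take $f_0^1=\tr$. Then $f_k^1=\tr$ and $v_k^1=\rho_k\invar$ for all $k$, whence $A_k\rho\init=A_kP_0^1\rho\init=\rho_k\invar$. Theorem~\ref{thm} gives
\begin{equation}\label{eq:track}
\rho_T\to\rho\invar(1),\qquad\sum_{k=0}^T\|\rho_k-\rho_k\invar\|_1=O(1).
\end{equation}

The linear map $\eta\mapsto\omega(s,\eta)-\L(s)\eta\otimes\xi(s)$ has norm at most $2$ and sends $\rho\invar(s)$ to $X(s)$. Pinsker's inequality $S(\eta|\nu)\ge\frac12\|\eta-\nu\|_1^2$ for states \cite[Theorem 1.15]{OP} therefore implies
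\[
\sigma(s,\eta)\ge\tfrac12\|X(s)\|_1^2-4\|\eta-\rho\invar(s)\|_1 .
\]
Since $\|\L_k^r\rho_{k-1}-\rho_k\invar\|_1\le\|\rho_{k-1}-\rho_{k-1}\invar\|_1+O(T^{-1})$, summing and using \eqref{eq:track} gives $\sigma_T\tot\ge\frac m2\sum_{k=1}^T\|X_k\|_1^2-O(1)$. This proves the first claim.

Suppose now that $X\equiv0$. Omitting $s$, unitary invariance of the relative entropy gives
\[
S(\eta|\rho\invar)=S\big(\omega(\eta)\,|\,\rho\invar\otimes\xi\big)=\sigma(\eta)+S(\L\eta|\rho\invar),
\]
where the second equality uses $\tr_{\mathcal E}\,\omega(\eta)=\L\eta$. With $G_k=\log\rho_{k-1}\invar-\log\rho_k\invar=O(T^{-1})$, the sum defining $\sigma_T\tot$ telescopes to
\[
\sigma_T\tot=S\big(\rho\init|\rho\invar(0)\big)-S\big(\rho_T|\rho\invar(1)\big)+\sum_{k=1}^T\tr(\rho_{k-1}G_k).
\]
By \eqref{eq:track}, the second term tends to zero, and replacing $\rho_{k-1}$ by $\rho_{k-1}\invar$ changes the last sum by $O(T^{-1})$. Finally, positivity of relative entropies gives
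\[
0\le\tr(\rho_{k-1}\invar G_k)\le\tr\big((\rho_{k-1}\invar-\rho_k\invar)G_k\big)=O(T^{-2}).\qedhere
\]
\end{proof}

\begin{remark}
The dichotomy is \cite[Corollary 6.4]{HJPR}, and the limit for $X\equiv0$ is computed in \cite{HJPR2} through full statistics. Writing $\sigma$ as a decrease of relative entropy is standard, see e.g.\ \cite{HP}. Here it takes the place of the second order perturbation theory of \cite[Section 5]{HJPR}.
\end{remark}

\section{Concluding remarks}

The adiabatic theorem of \cite{HJPR} reduces to the identity \eqref{eq:key}. A transported left eigenvector changes only in directions transverse to its own eigenspace. The strictly contracting directions contribute little because the evolution has almost no weight there, and the other peripheral directions contribute little because they oscillate.

Contractivity of the exact evolution is what keeps the argument short. It bounds every factor $\Pi_n$ in our formulas, so that the product is never expanded. It also turns the conservation law \eqref{eq:P} into a lower bound on $\|f_k^j\|$, so that invertibility of the transport needs no separate analysis.

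\appendix

\section{Proofs for Section~\ref{sec:adiabatic}}\label{app}

\paragraph{Proof of Lemma~\ref{lem:basic}.}
For part 1, we omit $s$. For $r>1$, H1 and the Neumann series show that $(r-1)e^j(re^j-\L)^{-1}$ is a contraction. It acts as the identity on the range of $P^j$. Its restriction to the kernel of $P^j$ tends to zero as $r\downarrow1$, since $e^j$ is not in the spectrum of $\L$ restricted to that kernel. Hence $P^j$ is a limit of contractions and, being a non-zero projector, has norm one.

For part 2, the non-zero spectrum of $\L^P(s)$ consists of the peripheral eigenvalues of $\L(s)$, with the same projectors. Fix $s_0$, and take small disjoint closed discs centred at $0$ and at the $e^j(s_0)$, the first of radius less than one. For $s$ near $s_0$, the spectrum of $\L^P(s)$ lies in the interior of these discs. If $\Gamma_j$ is the circle around $e^j(s_0)$, then by H3 the projector
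\[
\frac1{2\pi\mathrm i}\int_{\Gamma_j}\big(z-\L^P(s)\big)^{-1}\,\mathrm dz
\]
is $C^2$ near $s_0$, and so has constant rank one. Thus $\Gamma_j$ encloses exactly one eigenvalue $e^j(s)$, which is non-zero and hence peripheral, and the integral is $P^j(s)$. There are no other peripheral eigenvalues. Writing $P^j(s_0)=v\otimes\varphi$, we see that $e^j(s)=\varphi\big(\L^P(s)P^j(s)v\big)/\varphi\big(P^j(s)v\big)$ is $C^2$ near $s_0$. These local labellings patch together along the interval $[0,1]$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Alb} V.~V. Albert. Asymptotics of quantum channels: conserved quantities, an adiabatic limit, and matrix product states. \emph{Quantum}, 3:151, 2019.

\bibitem{AFGG} J.~E. Avron, M.~Fraas, G.~M. Graf, and P.~Grech. Adiabatic theorems for generators of contracting evolutions. \emph{Commun. Math. Phys.}, 314:163--191, 2012. arXiv:1106.4661.

\bibitem{CASSBB} P.~C.~S. Costa, D.~An, Y.~R. Sanders, Y.~Su, R.~Babbush, and D.~W. Berry. Optimal scaling quantum linear systems solver via discrete adiabatic theorem. \emph{PRX Quantum}, 3:040303, 2022. arXiv:2111.08152.

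\bibitem{CMAK} P.~C.~S. Costa, M.~E.~S. Morales, D.~An, and K.~Kristjuhan. Adiabatic tracking and geometric schedules for classical and quantum Gibbs-state preparation. arXiv:2610.06268, 2026.

\bibitem{DKS} A.~Dranov, J.~Kellendonk, and R.~Seiler. Discrete time adiabatic theorems for quantum mechanical systems. \emph{J. Math. Phys.}, 39:1340--1349, 1998.

\bibitem{HJPR} E.~P. Hanson, A.~Joye, Y.~Pautrat, and R.~Raqu\'epas. Landauer's principle in repeated interaction systems. \emph{Commun. Math. Phys.}, 349:285--327, 2017. arXiv:1510.00533.

\bibitem{HJPR2} E.~P. Hanson, A.~Joye, Y.~Pautrat, and R.~Raqu\'epas. Landauer's principle for trajectories of repeated interaction systems. \emph{Ann. Henri Poincar\'e}, 19:1939--1991, 2018. arXiv:1705.08281.

\bibitem{HP} J.~M. Horowitz and J.~M.~R. Parrondo. Entropy production along nonequilibrium quantum jump trajectories. \emph{New J. Phys.}, 15:085028, 2013.

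\bibitem{Jar} M.~Jarret. Rounded clocks and finite precision: a transfer principle between continuous and discrete quantum dynamics. arXiv:2610.06541, 2026.

\bibitem{Kato} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan}, 5:435--439, 1950.

\bibitem{OP} M.~Ohya and D.~Petz. \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem{RW} D.~Reeb and M.~M. Wolf. An improved Landauer principle with finite-size corrections. \emph{New J. Phys.}, 16:103011, 2014.

\bibitem{Tan} A.~Tanaka. Adiabatic theorem for discrete time evolution. \emph{J. Phys. Soc. Japan}, 80:125002, 2011. arXiv:1107.2989.

\end{thebibliography}
}

\end{document}
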